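\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\Sys}{\mathfrak{S}}
\newcommand{\Proc}{\mathbb{P}}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\msc}{\mathit{msc}}
\newcommand{\sd}{\mathsf{sd}}
\newcommand{\snd}{\mathit{send}}
\newcommand{\rcv}{\mathit{rec}}

\begin{document}

\title{Finding the buffer bound for $k$-synchronizability by pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A system of automata with mailboxes is $k$-synchronizable if each of its
message sequence charts splits into rounds in which at most $k$ sends precede
the receptions. Di Giusto, Laversa and Lozes proved that one can decide whether
such a $k$ exists, and compute the least one. We give a short proof of their
theorem, based on repeating a segment of a large round. For a system with $n$
processes and $N$ global control states, it also lowers the bound on the least
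$k$ from $2^{8n^2}N^2$ to $(n+1)N^2$. A second short argument reproves
decidability for a fixed $k$, so that no earlier result is assumed.
\keywords{communicating automata \and MSC \and synchronizability \and pumping}
\end{abstract}

\section{Introduction}

Finite automata that communicate through unbounded FIFO buffers can simulate
Turing machines~\cite{BZ83}. Their verification therefore often rests on the
assumption that every execution can be rescheduled within some
bound~\cite{GKM07}. For systems with one mailbox per process, Bouajjani, Enea,
Ji and Qadeer~\cite{BEJQ18} proposed such an assumption,
$k$-synchronizability. It asks that every behaviour be a succession of rounds,
called exchanges, with at most $k$ messages each. When $k$ is given, this
property is decidable~\cite{BEJQ18,DLL20}.

Bouajjani et al.\ expected the existence of a suitable $k$ to be undecidable.
Di Giusto, Laversa and Lozes~\cite{DLL21} showed that it is decidable, and
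that the least $k$ is computable. They encode exchanges as words and combine
three automata. The first follows the control states, the second checks the
mailbox discipline by summarizing an extended conflict graph, and the third
recognizes the prime (indecomposable) exchanges by maintaining a finite
abstraction of their conflict graph. Most of the work lies in the last two.

Two general methods have appeared since. Bollig et al.~\cite{BDFLLS21} decide
several notions of synchronizability with monadic second-order logic and
special tree-width. Delpy, Muscholl and Sutre~\cite{DMS26} obtain
\textsc{Pspace}-completeness results for a variant in which the succession of
rounds must itself be a mailbox execution. They too construct automata for the
executable exchanges and for the indecomposable ones.

In this paper we prove the theorem of~\cite{DLL21}, for its original notion of
synchronizability, without constructing any automaton. There is no need to
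\emph{recognize} primality or the mailbox discipline: it is enough to
\emph{preserve} them while enlarging one given exchange. If a prime exchange
$xyz$ is replaced by $xyyz$, with $x$ non-empty, the result is the union of two
overlapping copies of $xyz$, and so it is prime. The mailbox discipline
survives provided that no mailbox gets its first unread message during $y$,
and each mailbox gets such a message at most once. The resulting pumping lemma
replaces Sections~4 and~5 of~\cite{DLL21}.

Several ingredients are borrowed. Conflict graphs, and the idea of examining
the last reception of a minimal counterexample, come from~\cite{BEJQ18}.
Lemma~\ref{lem:scc} is from~\cite{DLL20}. Listing an exchange in sending order
while following two control states is the idea behind the first automaton
of~\cite{DLL21}. Our sets $D_h$ are sets of ``deaf'' processes in the sense
of~\cite{DMS26}, where one also finds the remarks that rounds can be deleted
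and that dependency paths can be shortened in terms of the number of processes.

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:pump} proves
the pumping lemma and the bound on $k$. The theorem then follows from
decidability for a fixed $k$, which~\cite{DLL21} quotes
from~\cite{BEJQ18,DLL20}. To be self-contained, we give a direct proof of that
result in Section~\ref{sec:short}. Section~\ref{sec:comp} derives the main
theorems, and Section~\ref{sec:conc} closes the paper.

\section{Preliminaries}\label{sec:prelim}

Fix a finite non-empty set $\Proc$ of processes and a finite set of payloads.
For processes $p,q$ and a payload $c$, the action $\snd(p,q,c)$ is performed by
$p$ and appends $(p,c)$ to the mailbox of $q$. The action $\rcv(p,q,c)$ is
performed by $q$ and removes $(p,c)$ from the head of that
mailbox.\footnote{A reception that does not name its sender amounts to one
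transition per sender. This adds no control state.}

A \emph{system} $\Sys$ gives each process a finite automaton over its own
actions. The \emph{global automaton} is the asynchronous product of these
automata, and $|\Sys|$ is its number of states. A sequence of actions is a
\emph{run} if it labels a path from the initial state of the global automaton.
This notion ignores the mailboxes, and depends only on the projection of the
sequence on each process. An \emph{execution} is a run whose mailbox operations
can all be carried out, starting from empty mailboxes. Messages may remain
unread at the end.

\begin{definition}[Message sequence chart]
An MSC is a finite set of events labelled by actions, with a total order on the
events of each process and an injective matching of each reception
$\rcv(p,q,c)$ to a send $\snd(p,q,c)$. It is required to have a
\emph{linearization}: a listing of its events that respects the order of each
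process and puts each reception after its send.
\end{definition}

A \emph{message} is either a send together with its reception (it is then
\emph{matched}) or a send with no reception (it is then \emph{unmatched}). The
\emph{size} $|\mu|$ of an MSC $\mu$ is its number of messages. Deleting a
message means deleting all its events. The \emph{concatenation} $\mu\cdot\mu'$
is the disjoint union of $\mu$ and $\mu'$ in which, on each process, the events
of $\mu$ come first. An execution $e$ defines an MSC $\msc(e)$, where each
reception is matched to the send whose message it removes. The set of all
these MSCs, up to isomorphism, is denoted by $\Tr(\Sys)$.

\begin{definition}[Causal delivery]
An MSC satisfies \emph{causal delivery} if it has a \emph{mailbox
linearization}, that is, one in which, for every process $q$:
\begin{description}
\item[(M1)] the matched messages to $q$ are sent before the unmatched messages
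to $q$;
\item[(M2)] the matched messages to $q$ are received in the order they are
sent.
\end{description}
\end{definition}

These conditions say exactly that each reception finds its own message at the
head of the mailbox, and they remain true when messages are deleted. This gives
two facts.
\begin{description}
\item[(F1)] An MSC is in $\Tr(\Sys)$ iff it satisfies causal delivery and some
(equivalently, every) linearization of it is a run.
\item[(F2)] Deleting messages preserves causal delivery.
\end{description}
In particular, $\mu\cdot\mu'\in\Tr(\Sys)$ implies $\mu\in\Tr(\Sys)$. Note that
the two requirements of (F1) may be checked on different linearizations.

\begin{definition}[Synchronizability degree]
An \emph{exchange} is an MSC with a linearization in which all sends precede
all receptions; equivalently, no process has a reception before a send. For
$k\geq1$, a \emph{$k$-exchange} is an exchange of size at most $k$. An MSC is
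\emph{$k$-synchronous} if it is a concatenation of $k$-exchanges, and $\Sys$ is
\emph{$k$-synchronizable} if every MSC in $\Tr(\Sys)$ is $k$-synchronous. The
\emph{degree} $\sd(\Sys)$ is the least such $k$, or $\infty$ if there is none.
\end{definition}

The \emph{conflict graph} of an MSC has the messages as vertices. It has an
edge $v\to v'$, said to be \emph{along} $p$, whenever an event of $v$ precedes
an event of $v'$ on process $p$. Deleting messages leaves the induced subgraph.
A \emph{component} of an MSC is its restriction to a strongly connected
component of this graph. An exchange is \emph{prime} if it has exactly one
component.

\begin{lemma}[\cite{DLL20}]\label{lem:scc}
Every MSC is the concatenation of its components, taken in a suitable order. It
is $k$-synchronous iff each of its components is a $k$-exchange.
\end{lemma}

\begin{proof}
List the components in topological order. On any process, an event of a later
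component cannot precede an event of an earlier one, as this would give a
backward edge. This proves the first claim and the ``if'' part of the second.
Conversely, no edge of a concatenation leads from a factor to an earlier
factor. So each component lies within one factor, and it is a $k$-exchange if
that factor is. \qed
\end{proof}

\section{Pumping a prime exchange}\label{sec:pump}

In this section we show that a large prime exchange can be made larger, without
changing the MSC that precedes it. Fig.~\ref{fig:pump} illustrates the
operation.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=latex]
\begin{scope}
  \node at (0,0) {$p$}; \node at (2,0) {$q$};
  \draw (0,-.25) -- (0,-2.2); \draw (2,-.25) -- (2,-2.2);
  \draw[->] (2,-.5) node[right] {$m_1$} -- (0,-1.9);
  \draw[->] (0,-.5) node[left] {$m_2$} -- (2,-1.4);
  \node at (1,-2.4) {$\pi$};
\end{scope}
\begin{scope}[xshift=5cm]
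  \node at (0,0) {$p$}; \node at (2,0) {$q$};
  \draw (0,-.25) -- (0,-2.2); \draw (2,-.25) -- (2,-2.2);
  \draw[->] (2,-.5) node[right] {$m_1$} -- (0,-1.9);
  \draw[->] (0,-.5) node[left] {$m_2$} -- (2,-1.4);
  \draw[->,very thick] (0,-1) node[left] {$m'_2$} -- (2,-1.9);
  \node at (1,-2.4) {$\pi'$};
\end{scope}
\end{tikzpicture}
\caption{Repeating $m_2$. Both $\{m_1,m_2\}$ and $\{m_1,m'_2\}$ form a copy of
the prime exchange $\pi$. They share $m_1$, so $\pi'$ is prime.}
\label{fig:pump}
\end{figure}

\begin{lemma}[Pumping]\label{lem:pump}
Let $\nu\cdot\pi\in\Tr(\Sys)$, where $\pi$ is a prime exchange with
$|\pi|>(|\Proc|+1)|\Sys|^2$. Then $\nu\cdot\pi'\in\Tr(\Sys)$ for some prime
exchange $\pi'$ with $|\pi'|>|\pi|$.
\end{lemma}

\begin{proof}
Fix a mailbox linearization $e$ of $\nu\cdot\pi$. It may interleave the events
of $\nu$ with those of $\pi$. Let $m_1,\dots,m_K$ be the messages of $\pi$ in
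the order in which $e$ sends them. Write $s_h$ for the send of $m_h$ and $r_h$
for its reception, with $r_h$ the empty word if $m_h$ is unmatched. Since $\pi$
is an exchange, (M2) shows that $s_1\cdots s_K\,r_1\cdots r_K$ is a
linearization of $\pi$. Let $u$ be a linearization of $\nu$. By (F1),
$u\,s_1\cdots s_K\,r_1\cdots r_K$ is a run. Fix a path for it in the global
automaton, and for $1\leq h\leq K$ let
\begin{itemize}
\item $\mathbf a_h$ be the state reached after $u\,s_1\cdots s_h$;
\item $\mathbf b_h$ be the state reached after
$u\,s_1\cdots s_K\,r_1\cdots r_h$;
\item $D_h$ be the set of destinations of those unmatched messages of
$\nu\cdot\pi$ that $e$ sends up to and including $s_h$.
\end{itemize}
The sets $D_1\subseteq\dots\subseteq D_K\subseteq\Proc$ take at most
$|\Proc|+1$ values. Hence there are $1\leq i<j\leq K$ with
\[
(\mathbf a_i,\mathbf b_i,D_i)=(\mathbf a_j,\mathbf b_j,D_j).
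\]
For $i<h\leq j$, take a fresh copy $m'_h$ of $m_h$, with events $s'_h$ and
$r'_h$. Let $\pi'$ be the exchange made of the messages of $\pi$ and these
copies, with linearization $\sigma\rho$, where
\[
\sigma=s_1\cdots s_j\;s'_{i+1}\cdots s'_j\;s_{j+1}\cdots s_K,
\qquad
\rho=r_1\cdots r_j\;r'_{i+1}\cdots r'_j\;r_{j+1}\cdots r_K .
\]
Clearly $|\pi'|>|\pi|$. By (F1), three things remain to be checked.

\smallskip\noindent\emph{Primality.}
Deleting from $\pi'$ either $m_{i+1},\dots,m_j$ or $m'_{i+1},\dots,m'_j$ leaves
an MSC isomorphic to $\pi$. So two strongly connected subgraphs cover the
vertices of the conflict graph of $\pi'$. Both contain $m_1$, so $\pi'$ is
prime.

\smallskip\noindent\emph{Control states.}
The linearization $u\sigma\rho$ of $\nu\cdot\pi'$ is a run: follow the fixed
path, going twice around the loop at $\mathbf a_i=\mathbf a_j$ and twice around
the loop at $\mathbf b_i=\mathbf b_j$.

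\smallskip\noindent\emph{Causal delivery.}
Obtain $e'$ from $e$ by erasing the receptions of $\pi$, inserting
$s'_{i+1}\cdots s'_j$ immediately after $s_j$, and appending $\rho$. Each copy
is sent after its original, by the same process. So on each process $e'$ lists
the events of $\nu$, then those of $\sigma$, then those of $\rho$. As every
reception also follows its send, $e'$ is a linearization of $\nu\cdot\pi'$. Fix
a process $q$.

For (M1), suppose first that $q\in D_i$. By (M1) for $e$, every message that
$e$ sends to $q$ after $s_i$ is unmatched. So the copies addressed to $q$ are
unmatched, and they are inserted after all matched sends to $q$. Suppose now
that $q\notin D_i=D_j$. Then every message that $e$ sends to $q$ up to and
including $s_j$ is matched. So the copies addressed to $q$ are matched, and
they are inserted before all unmatched sends to $q$. In both cases (M1) is
preserved.

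For (M2), consider the matched messages to $q$. Those of $\nu$ are received
before those of $\pi'$. They are also sent earlier: by (M2) for $e$ they are
sent before those of $\pi$, hence before the copies. Among the messages of
$\nu$ nothing has changed, and those of $\pi'$ appear in the same order in
$\sigma$ and in $\rho$. \qed
\end{proof}

\begin{proposition}\label{prop:bound}
If $\sd(\Sys)<\infty$, then $\sd(\Sys)\leq(|\Proc|+1)|\Sys|^2$.
\end{proposition}

\begin{proof}
Suppose that $k=\sd(\Sys)$ is finite and exceeds this bound; in particular
$k>1$. By Lemma~\ref{lem:scc}, all components of all MSCs in $\Tr(\Sys)$ are
$k$-exchanges. Since $k$ is least, one of them, say $\pi$, has size exactly
$k$. The MSC containing it can be written $\nu\cdot\pi\cdot\nu'$, so
$\nu\cdot\pi\in\Tr(\Sys)$. Lemma~\ref{lem:pump} now yields an MSC
$\nu\cdot\pi'\in\Tr(\Sys)$ with a component $\pi'$ of size greater than $k$, a
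contradiction. \qed
\end{proof}

\section{Shortest violations}\label{sec:short}

We turn to the problem for a fixed $k$. A reader who accepts its decidability
from~\cite{BEJQ18,DLL20} can go directly to Section~\ref{sec:comp}. Call an
execution $e$ a \emph{$k$-violation} if $\msc(e)$ is not $k$-synchronous. This
time we remove a loop instead of repeating one, so (F2) takes care of causal
delivery.

\begin{lemma}\label{lem:short}
A shortest $k$-violation has fewer than $10k^2|\Proc||\Sys|$ sends.
\end{lemma}

\begin{proof}
Let $e\,r$ be a shortest $k$-violation, with last event $r$, and let
$\mu=\msc(e\,r)$. Then $\msc(e)=\mu_1\cdots\mu_t$ for some non-empty
$k$-exchanges $\mu_h$, which we call \emph{blocks}. If $r$ were a send, it
would just add a $1$-exchange. So $r$ is the reception of a message $m$. Assign
each message of $\mu$ to the block that contains its send. The conflict graph
$G$ of $\mu$ is obtained from the conflict graph $G_0$ of $\msc(e)$ by adding
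edges that enter $m$.

We claim that a shortest path between two vertices of $G$ meets at most
$2(|\Proc|+1)$ blocks. Such a path enters $m$ at most once. Removing that edge,
if any, leaves at most two paths of $G_0$, on which the block index never
decreases. On each of them, at most one edge along a given process $p$
increases the index. Indeed, if $v\to v'$ and a later edge $w\to w'$ both did,
then $v$ would have an event on $p$, and $w'$ would have one in a later block.
The edge $v\to w'$ would then be a shortcut. This proves the claim.

By Lemma~\ref{lem:scc}, some component of $\mu$ is not a $k$-exchange. It
contains a set $W$ of at most $k+1$ messages that already fail to form a
$k$-exchange: either any $k+1$ messages, or two messages such that a process
receives one before sending the other. Join the messages of $W$ into a closed
walk of $G$ made of $|W|$ shortest paths. \emph{Mark} the blocks that this walk
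meets, and the block of $m$. The number $M$ of marked blocks satisfies
\[
M+1\;\leq\;2(k+1)(|\Proc|+1)+2\;\leq\;10k|\Proc| .
\]

Listing the blocks one after the other, followed by $r$, gives a linearization
of $\mu$, hence a run. Fix a path for it, and let $\mathbf l_h$ be the state
after $h$ blocks. Suppose that $|\Sys|$ consecutive blocks are unmarked. Then
$\mathbf l_i=\mathbf l_j$ for some $i<j$ such that $\mu_{i+1},\dots,\mu_j$ are
unmarked. Delete the messages of these blocks from $\mu$. By (F1) and (F2), the
result is in $\Tr(\Sys)$. The closed walk survives, so $W$ still lies in one
component, which is therefore not a $k$-exchange. By Lemma~\ref{lem:scc} we
have found a shorter $k$-violation, a contradiction.

Thus the unmarked blocks form at most $M+1$ intervals, each of fewer than
$|\Sys|$ blocks. It follows that $t<(M+1)|\Sys|\leq10k|\Proc||\Sys|$, and each
block has at most $k$ sends. \qed
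\end{proof}

\section{Computation of the degree}\label{sec:comp}

We can now recover Theorems~4 and~5 of~\cite{DLL21} (numbered as in the arXiv
version). The bound stated there, $\sd(\Sys)<|\Sys|^2\,2^{8|\Proc|^2}$, follows
from ours because $|\Proc|+1<2^{8|\Proc|^2}$.

\begin{theorem}\label{thm:degree}
The degree $\sd(\Sys)$ can be computed from $\Sys$. It is either infinite or at
most $(|\Proc|+1)|\Sys|^2$.
\end{theorem}

\begin{proof}
The bound is Proposition~\ref{prop:bound}. For each
$k=1,\dots,(|\Proc|+1)|\Sys|^2$, list the executions with fewer than
$10k^2|\Proc||\Sys|$ sends. There are finitely many, since an execution has no
more receptions than sends. Test each of them for being a $k$-violation, using
Lemma~\ref{lem:scc}. By Lemma~\ref{lem:short}, $\Sys$ is $k$-synchronizable iff
no violation is found. Return the first $k$ with no violation. If there is no
such $k$, then $\sd(\Sys)=\infty$ by Proposition~\ref{prop:bound}. \qed
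\end{proof}

Testing whether the computed degree is finite gives the main result.

\begin{theorem}
There is an algorithm that takes a system $\Sys$ and decides whether $\Sys$ is
$k$-synchronizable for some $k$.
\end{theorem}

\section{Conclusion}\label{sec:conc}

The computability of the synchronizability degree follows from two uses of the
pigeonhole principle. Repeating a loop inside an exchange bounds the degree,
and removing a loop of whole exchanges bounds the length of a shortest
violation. Mailboxes are essential to the first argument, where (M2) lets us
list the sends and the receptions of an exchange in one common order.

The enumeration in Theorem~\ref{thm:degree} is chosen for simplicity. As
$|\Sys|$ can be exponential in the number of processes, it does not give a
polynomial space procedure like those of~\cite{DMS26}. We leave open whether
the bound $(|\Proc|+1)|\Sys|^2$ is optimal up to a constant factor.

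\end{document}
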